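\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\sha}{\mathalpha}{cyrletters}{"58}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\mub}{\boldsymbol\mu}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Set}[thm]{Setting}
\newtheorem{Rem}[thm]{Remark}
\newtheorem{Exa}[thm]{Example}
\newtheorem{Not}[thm]{Notation}

\begin{document}

\title[Non-square $\sha$ via $S$-units]{Non-simple abelian surfaces with
non-square order Tate-Shafarevich group via $S$-units}
\author{Claude}
\date{Autonomous unpublished manuscript}

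\begin{abstract}
Keil proved that each $k\in\{1,2,3,5,6,7,10,13\}$ is the square-free part of
the order of the Tate-Shafarevich group of some non-simple abelian surface over
$\QQ$ without a principal polarisation. We give a short proof. The surfaces are
quotients of products of elliptic curves, chosen so that the Selmer group of
the quotient map vanishes and that of its dual is a group of $S$-units. The
factor $k$ then comes from an index in this group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $X/\QQ$ be an abelian variety with finite Tate-Shafarevich group $\sha(X)$.
Cassels \cite{Cassels} showed that $\#\sha(X)$ is a square when $\dim X=1$.
Poonen and Stoll \cite{PS} showed that for principally polarised $X$ it is a
square or twice a square, and that both cases occur. Stein \cite{Stein} found
examples with odd non-square part and conjectured that every square-free
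positive integer appears. Konstantinou \cite{Kon} proved this, using varieties
of unbounded dimension. For surfaces, Keil \cite{Keil} obtained the following

\begin{thm}[Keil]\label{thm:main}
Let $k\in\{1,2,3,5,6,7,10,13\}$. Then some non-simple abelian surface $B/\QQ$
admits no principal polarisation and has finite Tate-Shafarevich group of order
$k\cdot\square$.
\end{thm}

Keil takes $B$ to be the quotient of a product $A=E_1\times E_2$ by a diagonal
cyclic subgroup. He then evaluates each factor of the equation which expresses
the isogeny invariance of the Birch and Swinnerton-Dyer conjecture; see also
\cite{KK}. This takes a classification of local cokernels by reduction type,
Tamagawa quotients, explicit isogenies and their leading coefficients, and
descent functions over cyclotomic fields.

We keep the construction, but need neither that equation nor those
computations. For an isogeny $A\to B$ of prime degree $\ell$, we choose the
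curves so that the local Selmer condition is zero on a finite set $S$ of primes
and is the unramified condition at all other primes. Class field theory then
shows that $\sha(A)\to\sha(B)$ is injective, and the cokernel is dual to a
quotient of a group of $S$-units. For kernel $\ZZ/\ell\ZZ$ the outcome is
\[
\#\sha(B)=\#\sha(A)\cdot
\bigl[\,\ZZ_S^*/\ZZ_S^{*\ell}:\langle d_1,d_2\rangle\,\bigr],
\]
where $d_1,d_2$ come from the torsion points of $E_1,E_2$. In our examples the
index can be read off from the two discriminants.

Several ingredients are borrowed. Besides the construction, the identity
(\ref{eq:cap}) is the content of the Key Lemma of \cite{Keil}, and
Lemma~\ref{lem:pol} follows an argument which Keil credits to Conrad. The local
facts in Lemma~\ref{lem:local} are well known; compare \cite{Fisher,Keil}. We
include the proofs of all of these. The description of isogeny Selmer groups by
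units and class groups is classical, and our model is Fisher's descent for a
single curve \cite{Fisher}. For $k=13$ we use the same curves as Keil, which are
twists of a pair found by Elkies. As in \cite{Keil}, finiteness of $\sha$ rests
on the numerical fact that $L(E,1)\neq0$ for the curves used.

Section~\ref{sec:index} proves the index formula, Theorem~\ref{thm:index}.
Section~\ref{sec:examples} applies it to five pairs of curves, which give the
eight values of $k$.

\begin{Not}
Abelian varieties, isogenies and polarisations are defined over $\QQ$. The
letters $p$ and $\ell$ denote primes, possibly equal, $v$ denotes a place of
$\QQ$, and $\square$ stands for the square of a positive integer. We write
$\Delta$ for the minimal discriminant of an elliptic curve, and identify an
elliptic curve with its dual.
\end{Not}

\section{Comparing Tate-Shafarevich groups along an isogeny}\label{sec:index}

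\subsection{Duality}

Let $C$ be a Galois module of prime order $\ell$, embedded in an abelian variety
$X$, and let $\varphi:X\to Y=X/C$ be the quotient map. The kernel of
$\varphi^\vee$ is $C^\vee=\Hom(C,\mub_\ell)$, so over each field $F\supseteq\QQ$
there is a connecting map $\delta_X:X^\vee(F)\to H^1(F,C^\vee)$. Put
\[
W_v(X):=\ker\bigl(H^1(\QQ_v,C)\to H^1(\QQ_v,X)\bigr)
\cong Y(\QQ_v)/\varphi X(\QQ_v),
\]
and let $U_p\subseteq H^1(\QQ_p,C)$ be the subgroup of unramified classes. We use
three standard theorems.

\begin{itemize}
\item[(T1)] (Tate \cite[I.2.3, I.2.13, I.3.4, I.3.7]{Milne}) The cup product
pairing of $H^1(\QQ_v,C)$ with $H^1(\QQ_v,C^\vee)$ is perfect, and
$W_v(X)^\perp=\delta_X(X^\vee(\QQ_v))$.
\item[(T2)] (Cassels, Tate \cite{Cassels}, \cite[I.6.10, I.6.13, I.7.1]{Milne})
Finiteness of $\sha$ is invariant under isogeny. When it holds, $\sha(X)$ and
$\sha(X^\vee)$ are dual to each other, and $\varphi$ and $\varphi^\vee$ induce
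adjoint maps. If moreover $X$ is an elliptic curve, then $\#\sha(X)=\square$.
\item[(T3)] (Kolyvagin \cite{Kol}, with modularity \cite{BCDT}) If $E/\QQ$ is an
elliptic curve with $L(E,1)\ne0$, then $E(\QQ)$ and $\sha(E)$ are finite.
\end{itemize}

Let $\chi:\Gal_\QQ\to\FF_\ell^*$ be the character of $C$ and let $K$ be the fixed
field of its kernel. Fix a generator of $C$. As $[K:\QQ]$ is prime to $\ell$,
restriction and Kummer theory give
\[
H^1(\QQ,C)\subseteq\Hom(\Gal_K,\ZZ/\ell\ZZ),\qquad
H^1(\QQ,C^\vee)=(K^*/K^{*\ell})^\chi,
\]
where the superscript denotes the $\chi$-eigenspace.

\begin{lem}\label{lem:units}
A class $x\in(K^*/K^{*\ell})^\chi$ is orthogonal to $U_p$ if and only if its
valuation at each prime $w\mid p$ of $K$ is divisible by $\ell$.
\end{lem}

\begin{proof}
Corestriction is adjoint to restriction. It maps the unramified classes over
$K_w$ onto $U_p$, because $[K_w:\QQ_p]$ is prime to $\ell$. So $x$ is orthogonal
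to $U_p$ exactly when it is orthogonal to all unramified homomorphisms
$\xi:\Gal_{K_w}\to\ZZ/\ell\ZZ$. By local class field theory, $\xi$ and $x$ pair
to $\pm w(x)\,\xi(\mathrm{Frob}_w)$.
\end{proof}

\subsection{Elliptic curves over local fields}

Now let $X=E$ be an elliptic curve.

\begin{lem}\label{lem:local}
(i) If $E$ has good reduction at $p$, or multiplicative reduction with
$\ell\nmid v_p(\Delta)$, then $U_p\subseteq W_p(E)$.

(ii) If $E$ has good reduction at $p$ and reduction is injective on $C$, then
$W_p(E)=U_p$.

(iii) Suppose that $E$ has split multiplicative reduction at $p$ and that $C$ is
generated by a point $P\in E(\QQ_p)$ which reduces to the node. Then $W_p(E)=0$.
If also $\ell^2\nmid v_p(\Delta)$, then the valuation of
$\delta_E(P)\in\QQ_p^*/\QQ_p^{*\ell}$ is prime to $\ell$.
\end{lem}

\begin{proof}
(i) The group $U_p$ maps into the unramified part of $H^1(\QQ_p,E)$. This part is
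$H^1(\FF_p,\Phi)$, where $\Phi$ is the component group of the N\'eron model
\cite[I.3.8]{Milne}. The order of $\Phi$ is $1$ or $v_p(\Delta)$, hence prime to
$\ell$.

(ii) A class in $W_p(E)$ is given by a cocycle $\sigma\mapsto\sigma Q-Q\in C$
with $Q\in E(\overline\QQ_p)$. For $\sigma$ in the inertia group, $\sigma Q-Q$
reduces to zero and so is zero. Thus $W_p(E)\subseteq U_p$, and (i) gives
equality.

(iii) Use the Tate uniformisation $E(\overline\QQ_p)=\overline\QQ_p^*/q^\ZZ$,
where $v_p(q)=v_p(\Delta)$. The point $P$ is represented by some $z\in\QQ_p^*$
with $z^\ell=q^a$ and $0<a<\ell$. After replacing $P$ by another generator of $C$
we may assume $z^\ell=q$. Then $\varphi$ is the projection onto
$\overline\QQ_p^*/z^\ZZ$. It is surjective on $\QQ_p$-points, so $W_p(E)=0$. The
dual isogeny is induced by $x\mapsto x^\ell$. Hence, up to an automorphism of
$\mub_\ell$, the class $\delta_E(P)$ is that of $z$, which has valuation
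$v_p(\Delta)/\ell$.
\end{proof}

\subsection{Diagonal quotients and $S$-units}

\begin{Set}\label{set}
Let $E_1$ and $E_2$ be non-isogenous elliptic curves with $L(E_i,1)\neq0$. Let
$C$ be a Galois module, cyclic of order $N>1$, with an embedding into each $E_i$.
Embed $C$ diagonally in $A:=E_1\times E_2$ and let $\varphi:A\to B:=A/C$ be the
quotient map. The surface $B$ is non-simple. By (T2) and (T3), the groups
$\sha(A)$ and $\sha(B)$ are finite and $\#\sha(A)=\square$.
\end{Set}

\begin{lem}\label{lem:pol}
The surface $B$ has no principal polarisation.
\end{lem}

\begin{proof}
If $\lambda:B\to B^\vee$ were an isomorphism, then $\varphi^\vee\lambda\varphi$
would be an endomorphism of $A$ of degree $N^2$. As the $E_i$ are not isogenous,
every endomorphism of $A$ over $\QQ$ is a pair of integers $(m_1,m_2)$. This one
kills $C$, so $N$ divides both $m_i$. Its degree $m_1^2m_2^2$ is then divisible
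by $N^4$, a contradiction.
\end{proof}

Let $N=\ell$ be prime. Since $H^1(\QQ_v,A)=H^1(\QQ_v,E_1)\times H^1(\QQ_v,E_2)$,
we have
\begin{equation}\label{eq:cap}
W_v(A)=W_v(E_1)\cap W_v(E_2).
\end{equation}
The projections $A\to E_i$ are the identity on $C$, so $\delta_A$ restricts to
$\delta_{E_i}$ on the factor $E_i$ of $A^\vee$. Hence the group
$D:=\delta_A(A^\vee(\QQ))$ is generated by the two groups
$\delta_{E_i}(E_i(\QQ))$.

\begin{thm}\label{thm:index}
In Setting \ref{set} let $N=\ell$ be a prime which does not divide the class
number of $K$. Suppose that there is a finite set $S$ of primes such that
\[
W_v(A)=0\ \text{ for } v\in S\cup\{\infty\},\qquad
W_p(A)=U_p\ \text{ for } p\notin S.
\]
Let $\OO_{K,S}^*$ be the group of $S$-units of $K$ and put
$V_S:=(\OO_{K,S}^*/\OO_{K,S}^{*\ell})^\chi$. Then $D\subseteq V_S$ and
\[
\#\sha(B)=\#\sha(A)\cdot[V_S:D].
\]
\end{thm}

\begin{proof}
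The kernel of $\sha(A)\to\sha(B)$ is a quotient of the Selmer group
$\Sel^\varphi$, which consists of the classes in $H^1(\QQ,C)$ lying in every
$W_v(A)$. Such a class is a homomorphism $\Gal_K\to\ZZ/\ell\ZZ$ unramified at all
places. It vanishes by the assumption on the class number. So
$\sha(A)\to\sha(B)$ is injective.

By (T2), its cokernel is dual to the kernel of $\sha(B^\vee)\to\sha(A^\vee)$,
which is $\Sel^{\varphi^\vee}/D$. By (T1) and Lemma~\ref{lem:units}, the group
$\Sel^{\varphi^\vee}$ consists of those classes in $(K^*/K^{*\ell})^\chi$ whose
valuations outside $S$ are divisible by $\ell$. As the class number is prime to
$\ell$, these are exactly the classes represented by $S$-units. Thus
$\Sel^{\varphi^\vee}=V_S$.
\end{proof}

\section{Constructing the surfaces}\label{sec:examples}

\subsection{Seven curves with rational torsion}

The table lists minimal equations $y^2+xy=x^3+ax^2+bx+c$ of seven semistable
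curves, with their labels from \cite{Cremona}. By \cite[Tables 1 and 4]{Cremona},
each has $L(E,1)\ne0$ and $E(\QQ)\cong\ZZ/N\ZZ$. Their conductors are distinct,
so no two are isogenous. For each prime $\ell\mid N$ we give a point $P_\ell$ of
order $\ell$ and the set
\[
S_\ell(E):=\{p:\ p\mid\Delta,\ \ell\mid v_p(\Delta)\}.
\]

\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c||c|c|c|}
\hline
$E$ & $(a,b,c)$ & $\Delta$ & $N$ & $\ell$ & $P_\ell$ & $S_\ell(E)$\\
\hline
26b1 & $(-4,2,4)$ & $-2^7\cdot13$ & 7 & 7 & $(0,2)$ & $\{2\}$\\
174b1 & $(6,12,144)$ & $-2^7\cdot3^7\cdot29$ & 7 & 7 & $(0,12)$ & $\{2,3\}$\\
546f1 & $(0,714,-82908)$ & $-2^7\cdot3^7\cdot7^7\cdot13$ & 7 & 7 & $(42,126)$
 & $\{2,3,7\}$\\
\hline
114a1 & $(12,42,36)$ & $2^6\cdot3^3\cdot19$ & 6 & 2 & $(-4,2)$ & $\{2\}$\\
 & & & & 3 & $(0,6)$ & $\{2,3\}$\\
770g1 & $(0,10,100)$ & $-2^6\cdot5^3\cdot7^2\cdot11$ & 6 & 2 & $(-4,2)$
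 & $\{2,7\}$\\
 & & & & 3 & $(0,10)$ & $\{2,5\}$\\
\hline
66c1 & $(18,66,36)$ & $2^{10}\cdot3^5\cdot11$ & 10 & 2 & $(-4,2)$ & $\{2\}$\\
 & & & & 5 & $(0,6)$ & $\{2,3\}$\\
870i1 & $(-120,300,90000)$ & $2^{10}\cdot3^{10}\cdot5^5\cdot29$ & 10 & 2
 & $(-24,12)$ & $\{2,3\}$\\
 & & & & 5 & $(120,300)$ & $\{2,3,5\}$\\
\hline
\end{tabular}
\end{center}

All hypotheses of Lemma~\ref{lem:local}(iii) hold for $P_\ell$ at every
$p\in S_\ell(E)$. Indeed, $\ell^2\nmid v_p(\Delta)$ throughout. With one
exception, the equation reduces to $y(y+x)=x^3$ and $P_\ell$ reduces to $(0,0)$.
The exception is 770g1 at $p=7$. There, moving $P_2$ to the origin gives
$y^2+xy=x^3-12x^2+56x$, which reduces to $(y-x)(y+2x)=x^3$.

\begin{pro}\label{pro:torsion}
Let $E_1,E_2$ be curves from the table which both have a point $P_\ell$, and use
these points to embed $C=\ZZ/\ell\ZZ$. Suppose that $S_\ell(E_1)\ne S_\ell(E_2)$
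and that $S:=S_\ell(E_1)\cup S_\ell(E_2)$ contains every prime at which both
curves are bad. If $\ell=2$, suppose that $E_1$ is \textup{114a1} or
\textup{66c1}. Then
\[
\frac{\#\sha(B)}{\#\sha(A)}=
\begin{cases}\ell^{\#S-2},&\ell\text{ odd},\\ 2^{\#S-1},&\ell=2.\end{cases}
\]
\end{pro}

\begin{proof}
We check the hypotheses of Theorem~\ref{thm:index}, with $K=\QQ$, by means of
(\ref{eq:cap}) and Lemma~\ref{lem:local}. For $p\in S$, part (iii) gives
$W_p(A)=0$. For $p\notin S$, both $W_p(E_i)$ contain $U_p$ by (i). One of the
curves is good at $p$, and its point $P_\ell$ is integral, so has non-zero
reduction. Hence $W_p(A)=U_p$ by (ii).

For odd $\ell$ we have $H^1(\RR,C)=0$. For $\ell=2$, moving $P_2$ to the origin
turns $E_1$ into $y^2+xy=x^3-8x$ or $y^2+xy=x^3+6x^2-32x$. The class
$\delta_{E_1}(P_2)$ is the coefficient of $x$ \cite[X.4.9]{Sil}, which is
negative. So $\delta_{E_1}$ is surjective over $\RR$, and $W_\infty(E_1)=0$ by
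(T1). In both cases $W_\infty(A)=0$.

The group $V_S$ is generated by $-1$ and $S$. Its dimension over $\FF_\ell$ is
$\#S$ for odd $\ell$ and $\#S+1$ for $\ell=2$. As $E_i(\QQ)$ has square-free
order, $D$ is generated by the two classes $d_i:=\delta_{E_i}(P_\ell)$. If
$p\in S_\ell(E_i)$, then $\ell\nmid v_p(d_i)$ by (iii). At every other prime,
$d_i$ is orthogonal to $U_p$ by (i) and (T1), so $\ell\mid v_p(d_i)$ by
Lemma~\ref{lem:units}. Thus $d_1$ and $d_2$ have different non-empty supports,
and $\dim D=2$.
\end{proof}

\subsection{$N=7$ ($k=1,7$)}

\begin{Exa}\label{exa:7}
For the pair (26b1, 174b1), the only common bad prime is $2$ and $S=\{2,3\}$.
Proposition~\ref{pro:torsion} gives $\#\sha(B)=\#\sha(A)=\square$.

For the pair (174b1, 546f1), the common bad primes are $2,3$ and $S=\{2,3,7\}$.
Hence $\#\sha(B)=7\cdot\#\sha(A)=7\cdot\square$.
\end{Exa}

\subsection{$N=6$ and $N=10$ ($k=2,3,5,6,10$)}

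Here $C=\ZZ/N\ZZ$ is embedded so that the points $P_\ell$ of the two curves
correspond. For $\ell\mid N$ put $B_\ell:=A/C[\ell]$. An isogeny of degree prime
to $\ell$ induces an isomorphism on the $\ell$-primary part of $\sha$. So
$\sha(B)$ has the same $\ell$-primary part as $\sha(B_\ell)$ if $\ell\mid N$, and
the same as $\sha(A)$ otherwise.

\begin{Exa}\label{exa:6}
For the pair (114a1, 770g1), the only common bad prime is $2$. We have
$S=\{2,7\}$ for $\ell=2$ and $S=\{2,3,5\}$ for $\ell=3$. By
Proposition~\ref{pro:torsion}, $\#\sha(B_2)=2\cdot\#\sha(A)$ and
$\#\sha(B_3)=3\cdot\#\sha(A)$. Therefore $\#\sha(B)=6\cdot\#\sha(A)$.
\end{Exa}

\begin{Exa}\label{exa:10}
For the pair (66c1, 870i1), the common bad primes are $2,3$. We have $S=\{2,3\}$
for $\ell=2$ and $S=\{2,3,5\}$ for $\ell=5$. Hence $\#\sha(B_2)=2\cdot\#\sha(A)$
and $\#\sha(B_5)=5\cdot\#\sha(A)$. Therefore $\#\sha(B)=10\cdot\#\sha(A)$.
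\end{Exa}

\subsection{$N=13$ ($k=13$)}

Keil's twists of the curves of Elkies are
\begin{align*}
E_1:\ y^2&=x^3-x^2-1829x-32115,\\
E_2:\ y^2&=x^3-x^2-1117108895940162813412069\,x\\
&\qquad-454455515899292368353596150814715571.
\end{align*}
The computation that $L(E_i,1)\neq0$ is recorded in \cite[\S3.5]{Keil};
Remark~\ref{rem:check} confirms it independently. The discriminants are
\[
\Delta_1=-2^{12}\cdot3\cdot7^8,\qquad
\Delta_2=2^{12}\cdot3\cdot7^8\cdot13^{13}\cdot251^{13}\cdot17681.
\]
The reduction at each bad prime other than $2$ and $7$ is multiplicative. The
curves have different sets of bad primes, so they are not isogenous. Their
$j$-invariants are the values at $t=-3$ and $t=53043/3263$ of the classical
parametrisation
\[
j=(t^2+5t+13)(t^4+7t^3+20t^2+19t+1)^3/t
\]
of $X_0(13)$. Hence each $E_i$ has a Galois stable subgroup $C_i$ of order $13$.
The isomorphism $C_1\cong C_2$ is Elkies' discovery. We recover it by computing
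the two characters.

Let $\psi:(\ZZ/7\ZZ)^*\to\FF_{13}^*$ be the cubic character which sends the
generator $3$ to $3$. Let $\varepsilon$ be the quadratic character of
$\QQ(\sqrt{-1})$, and let $\omega$ be the mod $13$ cyclotomic character.

\begin{lem}\label{lem:char}
Both $C_i$ have character $\chi=\varepsilon\psi$.
\end{lem}

\begin{proof}
Let $F$ be the twist of $E_i$ by $-1$, obtained by changing the signs of the
quadratic and constant terms of the cubic. We must show that the character
$\theta$ of the corresponding subgroup of $F$ is $\psi$.

The substitution $(x,y)\mapsto(4x+1,8y+4)$ shows that $F$ is good at $2$, so $F$
is semistable away from $7$. Therefore $\theta$ is unramified outside $7$ and
$13$, and on inertia at $13$ it equals $1$ or $\omega$
\cite[\S\S1.11--1.12]{Serre}. By the Kronecker-Weber theorem,
$\theta=\psi'\omega^e$ with $e\in\{0,1\}$ and $\psi'$ a character modulo $7$.

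At $3$ the curve $F$ has split multiplicative reduction with $v_3(\Delta)=1$. Its
only stable subgroup of order $13$ over $\QQ_3$ is thus $\mub_{13}$, and
$\theta(\mathrm{Frob}_3)=3$. If $e=1$, this forces $\theta=\omega$. The quotient
of $F$ would then have a rational point of order $13$, which is impossible for a
curve with good reduction at $2$. So $e=0$ and $\psi'=\psi$.
\end{proof}

\begin{Exa}\label{exa:13}
In Setting~\ref{set} take these two curves and $C\cong C_1\cong C_2$. Then
$\#\sha(B)=13\cdot\#\sha(A)$.
\end{Exa}

\begin{proof}
Here $K=\QQ(\sqrt{-1},\zeta_7+\zeta_7^{-1})$. This sextic field has discriminant
$-2^6\cdot7^4$ and Minkowski bound less than $13$. Its only prime ideal of norm
less than $13$ is $(1+\sqrt{-1})$, so its class number is $1$. We check the local
hypotheses of Theorem~\ref{thm:index} for $S=\{13\}$. As $13$ is odd,
$W_\infty(A)=0$.

Let $p\in\{2,3,7,251\}$. Over $\QQ_p$ the character $\chi$ is neither trivial nor
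cyclotomic: it is ramified at $2$ and $7$, while $\chi(3)=-3$ and $\chi(251)=-1$.
Local duality and the Euler characteristic formula \cite[I.2.8]{Milne} give
\[
\#H^1(\QQ_p,C)=\#H^0(\QQ_p,C)\cdot\#H^0(\QQ_p,C^\vee)=1,
\]
so $W_p(A)=U_p$. At every other $p\neq13$, Lemma~\ref{lem:local} gives
$W_p(E_1)=U_p\subseteq W_p(E_2)$, and again $W_p(A)=U_p$.

Since $\chi(13)=1$, the group $C_2$ is generated by a point $P\in E_2(\QQ_{13})$.
The kernel of reduction in $E_2(\QQ_{13})$ is torsion-free \cite[IV.6.1]{Sil}, and
there are $12$ or $14$ non-singular points over $\FF_{13}$. So $P$ reduces to the
node. Then $13$ divides the Tamagawa number, so the reduction is split.
Lemma~\ref{lem:local}(iii) gives $W_{13}(A)=0$.

The prime $13$ splits completely in $K$ into principal ideals. Hence
$\OO_{K,S}^*/\OO_K^*\cong\ZZ[\Gal(K/\QQ)]$, and modulo $13$ this contains $\chi$
once. For a unit $u$ of $K$, the quotient $u/\bar u$ is a root of unity of order
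prime to $13$. So complex conjugation acts trivially on $\OO_K^*/\OO_K^{*13}$,
and the odd character $\chi$ does not occur there. Thus $\#V_S=13$.

Finally, $E_i(\QQ)$ is finite, and it has no $13$-torsion because the characters
$\chi$ and $\omega\chi^{-1}$ of $E_i[13]$ are non-trivial. So $D=0$.
\end{proof}

Examples \ref{exa:7}, \ref{exa:6}, \ref{exa:10} and \ref{exa:13} provide each of
the eight values of $k$ by a surface as in Setting~\ref{set}. Together with
Lemma~\ref{lem:pol}, this proves Theorem~\ref{thm:main}.

\begin{Rem}\label{rem:check}
This remark is not needed for the proof. It confirms the two $L$-values used for
$k=13$ without a computer. By a preprint of Keller and Yin \cite{KY}, we have
$L(E,1)\ne0$ whenever $E[13]$ is reducible, $E$ is good ordinary or
multiplicative at $13$, and the $13^\infty$-Selmer group of $E$ is finite. So it
suffices to show that the Selmer groups of $\eta_i:E_i\to E_i/C_i$ and of
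$\eta_i^\vee$ vanish.

We have $W_p(E_1)=U_p$ for all $p$. The proof of Theorem~\ref{thm:index} then
gives $\Sel^{\eta_1}=0$ and $\Sel^{\eta_1^\vee}=V_\emptyset=0$.

We have $W_p(E_2)=W_p(A)$ except at $r=17681\equiv1\bmod13$. Over $\QQ_r$, the
curve $E_2$ is a Tate curve with $C_2=\mub_{13}$, so $\delta_{E_2}$ vanishes on
$E_2(\QQ_r)$. Hence $\Sel^{\eta_2^\vee}$ consists of the elements of $V_S$ which
are trivial at $r$. Put $\vartheta_a=\zeta_7^a+\zeta_7^{-a}$. As
$\vartheta_1+\sqrt{-1}$ has norm $13$, the group $V_S$ is generated by
\[
x=\prod_{a=1}^3
\left(\frac{\vartheta_a+\sqrt{-1}}{\vartheta_a-\sqrt{-1}}\right)^{3^{a-1}}.
\]
Modulo a suitable prime above $r$ we have $\sqrt{-1}\equiv3810$ and
$(\vartheta_1,\vartheta_2,\vartheta_3)\equiv(8897,-1230,10013)$. This gives
$x\equiv1832$ and $x^{(r-1)/13}\equiv7248\not\equiv1$. So $\Sel^{\eta_2^\vee}=0$,
and $x$ generates $U_r^\perp$. A class in $\Sel^{\eta_2}$ is orthogonal to $x$ at
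all places other than $r$, hence also at $r$ by global reciprocity. It therefore
lies in $\Sel^\varphi=0$.
\end{Rem}

\begin{thebibliography}{BCDT01}

\bibitem[BCDT01]{BCDT} C.~Breuil, B.~Conrad, F.~Diamond and R.~Taylor, \emph{On
the modularity of elliptic curves over $\QQ$: wild $3$-adic exercises}, J. Amer.
Math. Soc. \textbf{14} (2001), 843--939.

\bibitem[Cas62]{Cassels} J.~W.~S. Cassels, \emph{Arithmetic on curves of genus 1,
IV. Proof of the Hauptvermutung}, J. reine angew. Math. \textbf{211} (1962),
95--112.

\bibitem[Cre97]{Cremona} J.~E. Cremona, \emph{Algorithms for modular elliptic
curves}, 2nd ed., Cambridge University Press, 1997.

\bibitem[Fis01]{Fisher} T.~Fisher, \emph{Some examples of 5 and 7 descent for
elliptic curves over $\QQ$}, J. Eur. Math. Soc. \textbf{3} (2001), 169--201.

\bibitem[Kei14]{Keil} S.~Keil, \emph{Examples of non-simple abelian surfaces over
the rationals with non-square order Tate-Shafarevich group}, J. Number Theory
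\textbf{144} (2014), 25--69; arXiv:1206.1822.

\bibitem[KK13]{KK} S.~Keil and R.~Kloosterman, \emph{On the density of abelian
surfaces with Tate-Shafarevich group of order five times a square}, ANTS X, Open
Book Series \textbf{1} (2013), 413--435.

\bibitem[KY24]{KY} T.~Keller and M.~Yin, \emph{On the anticyclotomic Iwasawa
theory of newforms at Eisenstein primes of semistable reduction},
arXiv:2402.12781.

\bibitem[Kol88]{Kol} V.~A. Kolyvagin, \emph{Finiteness of $E(\QQ)$ and
$\sha(E,\QQ)$ for a subclass of Weil curves}, Izv. Akad. Nauk SSSR Ser. Mat.
\textbf{52} (1988), 522--540.

\bibitem[Kon24]{Kon} A.~Konstantinou, \emph{A note on the order of the
Tate--Shafarevich group modulo squares}, arXiv:2404.16785.

\bibitem[Mil06]{Milne} J.~S. Milne, \emph{Arithmetic duality theorems}, 2nd ed.,
BookSurge, 2006.

\bibitem[PS99]{PS} B.~Poonen and M.~Stoll, \emph{The Cassels-Tate pairing on
polarized abelian varieties}, Ann. of Math. \textbf{150} (1999), 1109--1149.

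\bibitem[Ser72]{Serre} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points
d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972),
259--331.

\bibitem[Sil09]{Sil} J.~H. Silverman, \emph{The arithmetic of elliptic curves},
2nd ed., Springer, 2009.

\bibitem[Ste04]{Stein} W.~A. Stein, \emph{Shafarevich-Tate groups of nonsquare
order}, in: Modular curves and abelian varieties, Progr. Math. \textbf{224},
Birkh\"auser, 2004, 277--289.

\end{thebibliography}

\end{document}
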